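\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cat}{\mathrm{CAT}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title[The Plateau-Douglas problem via conformal collars]{The Plateau-Douglas problem for singular configurations via conformal collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitely many rectifiable closed curves in a proper metric space, which may intersect themselves and each other. Creutz and Fitzi proved that, under the Douglas condition, they bound an area minimizing surface of prescribed genus, and that this surface can be chosen H\"older or locally Lipschitz continuous under suitable geometric assumptions. We give a shorter proof of their theorem in its full strength. We minimize among maps which are prescribed on a conformally embedded collar of the boundary, and we pass to the limit on a possibly degenerate domain. No surgery is needed, and no earlier solution of a Plateau problem is used. Both regularity statements follow from isoperimetric estimates for a single conformal density.
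\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
Douglas and Rad\'o proved that a rectifiable Jordan curve in $\R^n$ bounds a disc of least area,~\cite{Dou31,Rad30}. Morrey carried this over to homogeneously regular Riemannian manifolds, and Lytchak-Wenger to all proper metric spaces,~\cite{Mor48,LW17}. These proofs rely on the injectivity of the curve to control the boundary values of a minimizing sequence. Curves with self-intersections were treated in $\R^n$ by Hass, and in proper spaces with a local quadratic isoperimetric inequality by Creutz,~\cite{Has91,Cre22}. For discs in $\Cat(\kappa)$ spaces, Lytchak-Stadler recently found a short argument which produces Lipschitz minimizers,~\cite{LS26}.

In the Plateau-Douglas problem one prescribes several curves and the genus of the surface. For disjoint Jordan curves it was solved by Douglas in $\R^n$, by Jost in homogeneously regular manifolds, and by Fitzi-Wenger in proper spaces with a local quadratic isoperimetric inequality,~\cite{Dou39,Jos85,FW21}. Building on the results and proofs of~\cite{FW21}, Creutz-Fitzi removed the assumptions on the curves as well as the isoperimetric inequality,~\cite{CF20}. The purpose of this article is to give a direct and simpler proof of their theorem.

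\subsection{Main result}
Let $X$ be a complete metric space and $\Gamma$ a configuration of $k\geq1$ rectifiable closed curves $\Gamma_1,\dots,\Gamma_k$ in $X$, each given up to reparametrization. Let $M$ be a smooth compact orientable surface with $k$ boundary circles and no closed component. We write $\Lambda(M,\Gamma,X)$ for the set of maps $u\in W^{1,2}(M,X)$ whose traces on the boundary circles, taken in some order, parametrize $\Gamma_1,\dots,\Gamma_k$. Set
$$a(M,\Gamma,X):=\inf\{\Area(u):u\in\Lambda(M,\Gamma,X)\},$$
and denote this number by $a_p(\Gamma,X)$ if $M$ is connected of genus $p$. The \emph{Douglas condition} for $p$, $\Gamma$ and $X$ requires that $a_p(\Gamma,X)$ be finite and that
$$a_p(\Gamma,X)<a(M^*,\Gamma,X)$$
whenever $M^*$ is connected of genus less than $p$, or disconnected of total genus at most~$p$. The remaining terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:cat}.

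\begin{thm}[{\cite[Theorem~1.2]{CF20}}]\label{thm:main}
Suppose that $X$ is proper, that $M$ is connected of genus $p\geq0$, and that the Douglas condition holds for $p$, $\Gamma$ and $X$. Then there are $u\in\Lambda(M,\Gamma,X)$ and a Riemannian metric $g$ on $M$ such that
$$\Area(u)=a_p(\Gamma,X)$$
and $u$ is infinitesimally isotropic with respect to $g$ on $M\setminus u^{-1}(\Gamma)$. In addition, the following can be achieved.
\begin{enumerate}[label=(\roman*)]
\item\label{i} If $X$ admits a local quadratic isoperimetric inequality, then $u$ is H\"older continuous on $M$ and has Lusin's property (N).
\item\label{ii} If moreover $X$ is geodesic and locally of curvature bounded above, and $\Gamma$ has finite total curvature, then $u$ is locally Lipschitz on $M\setminus\partial M$.
\item\label{iii} If $\Gamma$ consists of disjoint Jordan curves, then $u$ is infinitesimally isotropic with respect to $g$ on all of $M$.
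\end{enumerate}
\end{thm}

The proof rests on three ideas. The first is to put a collar into the domain. We fix a union of cylinders $Z$ with a map $Z\to\Gamma$, and consider only those pairs $(u,g)$ for which $u$ agrees with this map on a conformal copy of $Z$ along $\partial M$. This costs no area. The constraint survives limits because conformal maps form normal families, and it leaves the conformal structure outside the collar free, which yields isotropy there. For~\ref{iii} the collar is taken to be empty.

The second idea is to let the domains degenerate. With three marked points on each boundary circle, a minimizing sequence has a limit defined on the Deligne-Mumford limit of its domains. This limit still spans $\Gamma$. The Douglas condition is then invoked just once, to identify the topological type.

The third idea concerns regularity. The stretch of $u$ outside the collar and a flat metric on the collar together form a conformal density. We estimate its area on a disc by minimality of $u$ outside the collar and by Stokes' formula inside. A rough estimate gives~\ref{i}. For a collar adapted to the curvature of $\Gamma$ the estimate becomes sharp and gives~\ref{ii}.

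\subsection{Relation to earlier work}
The proof in~\cite{CF20} glues cylinders to $X$, compares filling areas in the two spaces, and applies the existence and regularity theorems of~\cite{FW21}. For general $X$ it combines thickenings of $X$ with two surgery procedures from~\cite{FW21} and an induction on the topological type. For~\ref{ii} it uses Bowditch's globalization theorem, ultralimits and the regularity theory of harmonic maps. None of these steps is needed here. Apart from basic properties of Sobolev maps and classical function theory, we use the measurable Riemann mapping theorem, Gehring's lemma, Reshetnyak's gluing and majorization theorems, and the Deligne-Mumford theorem. The last takes the place of Mumford's compactness theorem and the collar lemma in~\cite{FW21,CF20}.

Several ideas are borrowed. Resolving a singular curve by a collar, attached to the target, is due to Creutz~\cite{Cre22}. The funnel, and the observation that a flat sector straightens a corner, are due to Stadler~\cite[Section~3.1]{Sta21} and were applied to~\ref{ii} in~\cite{CF20}. Comparison with degenerate domains goes back to Douglas, Courant and Jost,~\cite{Dou39,Cou50,Jos85}, and limits on marked nodal surfaces are standard for pseudoholomorphic curves, cf.~\cite{Abb14,Liu20}. Minimizing energy among area minimizers, and deriving regularity from isoperimetric inequalities, follow~\cite{Mor48,LW17}. Lemma~\ref{lem:qc} is a relative version of Morrey's $\varepsilon$-conformality lemma, whose metric form is due to Fitzi-Wenger~\cite{FW20}. Lemma~\ref{lem:start} is a substitute for~\cite[Lemma~4.8]{LW18}; as in~\cite{CF20}, competitors are allowed to leave $X$ slightly.

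\subsection{Organization}
Section~\ref{sec:prelim} collects background material. In Section~\ref{sec:holder} we state the existence result for collared minimizers, Theorem~\ref{thm:collar}, and deduce part~\ref{i}. Part~\ref{ii} is deduced in Section~\ref{sec:lip}. Section~\ref{sec:general}, which does not depend on the regularity arguments, proves Theorem~\ref{thm:collar} and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
From now on $X$, $\Gamma$ and $M$ are as in Theorem~\ref{thm:main}, and $a_p:=a_p(\Gamma,X)$. By the Kuratowski embedding we regard $X$ as a subset of a separable Banach space $V$. The letter $C$ denotes constants which may change from line to line.

We may assume that all lengths $\ell_j:=\ell(\Gamma_j)$ are positive. Indeed, suppose that $\Gamma_j$ is constant. If $k=1$, a constant map proves the theorem. If $k>1$, we can cap off the corresponding boundary circle of any filling and span $\Gamma_j$ by a separate constant disc, so the Douglas condition fails.

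Let $S$ be the disjoint union of the circles $S_j:=\R/\ell_j\mathbb{Z}$, and let $\gamma\colon S\to X$ parametrize $\Gamma$ by unit speed. We call a continuous map $\tau\colon\partial M\to S$ \emph{monotone} if it induces a bijection of components and is weakly monotone of degree $\pm1$ on each. The elements of $\Lambda(M,\Gamma,X)$ are thus the Sobolev maps with trace $\gamma\circ\tau$ for some monotone $\tau$. Conformal maps are allowed to reverse orientation.

We need the following form of Stokes' formula. Let $h\geq0$ be continuous on a closed disc $\bar B\subset\R^2$, and suppose that $h$ and a real or circle valued function $s$ are locally Lipschitz on $\{h>0\}$. Then
\begin{equation}\label{eq:stokes}
\int_{B\cap\{h>0\}}dh\wedge ds=\int_{\partial B\cap\{h>0\}}h\,ds,
\end{equation}
provided both integrands are integrable. To see this, apply the usual formula to $(h-\varepsilon)_+\,ds$, which has compact support in $\{h>0\}$, and let $\varepsilon\to0$.

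\subsection{Seminorms}
For a seminorm $\nu$ on $\R^2$ with unit ball $B_\nu$ set
$$\I_+^2(\nu):=\max_{|v|=1}\nu(v)^2,\qquad \jac(\nu):=\frac{\pi}{|B_\nu|},\qquad \I_*(\nu):=\inf_{T\in \mathrm{SL}_2(\R)}\I_+^2(\nu\circ T).$$
One calls $\nu$ \emph{isotropic} if $\nu=0$, or if $\nu$ is a norm and the ellipse $E_\nu$ of largest area in $B_\nu$ is round. For degenerate $\nu$ we have $\I_*(\nu)=\jac(\nu)=0$. For a norm we have $\I_*(\nu)=\pi/|E_\nu|$, and by John's theorem $E_\nu$ is unique and $B_\nu\subset\sqrt2E_\nu$. Hence
\begin{equation}\label{eq:john}
\jac\leq\I_*\leq2\jac,\qquad\text{and}\qquad \I_*(\nu)=\I_+^2(\nu)\iff\nu\text{ is isotropic}.
\end{equation}
Note also that $\I_+^2(\nu)\leq\nu(e_1)^2+\nu(e_2)^2$ and $\jac(\nu)\leq\frac\pi2\nu(e_1)\nu(e_2)$.

\subsection{Metric space valued Sobolev maps}
Let $Y$ be a complete separable metric space and $\Omega$ a Lipschitz domain in a compact surface with metric $g$. A measurable map $u\colon\Omega\to Y$ lies in $W^{1,2}(\Omega,Y)$ if its compositions with $1$-Lipschitz functions lie in $W^{1,2}(\Omega)$ and their gradients have a common majorant in $L^2$. Such a map has a trace, and at almost every $z$ an approximate metric derivative $\apmd u_z$, which is a seminorm on the tangent plane. Its energy and area are
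$$E_+^2(u,g):=\int_\Omega\I_+^2(\apmd u),\qquad \Area(u):=\int_\Omega\jac(\apmd u).$$
The energy is conformally invariant, and the area does not depend on $g$. The map is \emph{infinitesimally isotropic} on a set if $\apmd u$ is isotropic almost everywhere on it. It has \emph{Lusin's property (N)} if it sends null sets to $\mathcal H^2$-null sets. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Sobolev maps whose traces agree along a common boundary curve glue to a Sobolev map,~\cite[Theorem~1.12.3]{KS93}.
\item\label{S2} If $u_n\to u$ in $L^2$ with bounded energies, then $u$ is Sobolev and the traces converge in $L^2$,~\cite[Theorems~1.6.1 and~1.12.2]{KS93}. Area and energy are lower semicontinuous along such sequences,~\cite[Section~5]{LW17}.
\item\label{S3} Let $u$ have energy at most $E$ on $\{\zeta\in\C:\delta<|\zeta|<\sqrt\delta,\ \operatorname{Im}\zeta>0\}$ and continuous trace on the two real segments. Then $d(u(r),u(-r))^2\leq2\pi E/|\log\delta|$ for some $r\in(\delta,\sqrt\delta)$. This is the Courant-Lebesgue lemma, cf.~\cite[Lemma~7.3]{LW17}.
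\item\label{S4} If $\I_+^2(\apmd u)^{1/2}\in L^q_{\rm loc}$ with $q>2$, then $u$ has a locally H\"older representative with property (N),~\cite[Section~3]{LW17}. For $q=\infty$ it is locally Lipschitz.
\end{enumerate}

For a rectifiable closed curve $c$ in $X$, let $\Fill(c)$ be the infimal area of Sobolev discs in $X$ whose trace is a Lipschitz parametrization of $c$. Any two equally oriented $W^{1,2}$-parametrizations of $c$ have the form $\bar c\circ\tau_0$ and $\bar c\circ\tau_1$, with $\bar c$ of constant speed and $\tau_i\in W^{1,2}$. They are joined by the Sobolev homotopy
\begin{equation}\label{eq:slide}
\bar c\circ\big((1-y)\tau_0+y\tau_1\big),\qquad y\in[0,1],
\end{equation}
which has zero area. The space $X$ admits a \emph{local quadratic isoperimetric inequality} if $\Fill(c)\leq C\ell(c)^2$ for all sufficiently short closed curves $c$.

\section{Collared minimizers and H\"older regularity}\label{sec:holder}

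\subsection{The Plateau-Douglas problem with a collar}

\begin{defn}
A \emph{collar} is a disjoint union $Z$ of Euclidean cylinders $Z_j=S_j\times[0,m_j)$, $0<m_j<\infty$, together with a locally Lipschitz map $s\colon Z\to S$ of finite energy such that $s(x,0)=x$. A \emph{collared filling} is a triple $(u,g,\varphi)$, where $u\in\Lambda(M,\Gamma,V)$, $g$ is a Riemannian metric on $M$, and $\varphi\colon Z\to(M,g)$ is a conformal embedding with
$$\varphi(\partial Z)=\partial M\qquad\text{and}\qquad u\circ\varphi=\gamma\circ s.$$
If $\Gamma$ consists of disjoint Jordan curves, we also admit the \emph{empty collar} $Z=\emptyset$. In that case any $u\in\Lambda(M,\Gamma,V)$ and any $g$ form a collared filling.
\end{defn}

We use coordinates $(x,t)$ on $Z$. Nothing is required of $\varphi$ as $t\to m_j$. The simplest example is the \emph{straight collar}, where $m_j=1$ and $s(x,t)=x$. The following result is proved in Section~\ref{sec:general}.

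\begin{thm}\label{thm:collar}
For every collar there is a collared filling $(u,g,\varphi)$ such that $u$ takes values in $X$, has area $a_p$, and is infinitesimally isotropic with respect to $g$ on $M\setminus\varphi(Z)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}.\ref{i}}\label{sec:proofi}
Let $Z$ be a nonempty collar and $Z^+:=\bigcup_jS_j\times(m_j/2,m_j)$. We call $Z$ \emph{regular} if $s$ is $C^1$ on $Z^+$ and there are positive functions $h\in C^1(Z^+)$ and $\lambda\in C^0(Z^+)\cap L^2(Z^+)$ such that $h\to0$ uniformly as $t\to m_j$ and
\begin{equation}\label{eq:regular}
|\nabla s|\leq\lambda,\qquad|\nabla h|\leq C\lambda,\qquad|dh\wedge ds|=\lambda^2\,dx\,dt.
\end{equation}
The straight collar is regular, with $h=1-t$ and $\lambda=1$, and it suffices for~\ref{i}. A second example will be needed for~\ref{ii}.

Fix a regular collar and let $(u,g,\varphi)$ be given by Theorem~\ref{thm:collar}. We identify $Z$ with $\varphi(Z)$ and set $K:=M\setminus Z$. Then $U:=K\cup Z^+$ is an open subset of $M\setminus\partial M$, and $h$ extends by zero to a continuous function on $U$. We work in conformal charts of $U$, regard $\lambda$ as a length density, and extend it to $K$ by $\lambda^2:=\I_+^2(\apmd u)$. Thus
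$$\I_+^2(\apmd u)\leq\lambda^2\ \text{ almost everywhere on }U,\qquad\int_U\lambda^2<\infty.$$
For a round disc $B$ with closure in such a chart, set
$$A(B):=\int_B\lambda^2,\qquad L(B):=\int_{\partial B}\lambda.$$
Call $B$ \emph{good} if $L(B)<\infty$ and $u|_{\partial B}$ is a $W^{1,2}$-curve of speed at most $\lambda$ which is the trace of $u$ from both sides. For every center, almost every radius gives a good disc.

\begin{lem}\label{lem:two}
Every good disc $B$ satisfies
$$\Area(u|_B)\leq\Fill(u|_{\partial B})\qquad\text{and}\qquad\int_{B\cap Z}\lambda^2\leq\sum_\eta\Big|\int_\eta h\,ds\Big|,$$
where $\eta$ runs over the components of $\partial B\cap Z$.
\end{lem}

\begin{proof}
By~\eqref{eq:slide} and~\ref{S1}, any disc in the definition of $\Fill(u|_{\partial B})$ can be inserted in place of $u|_B$. Since $u$ minimizes area in $\Lambda(M,\Gamma,X)$, the first inequality follows. On each $Z_j\cap Z^+$ the form $dh\wedge ds$ has constant sign. Applying~\eqref{eq:stokes} to the functions $h\cdot1_{Z_j}$ and summing over $j$ gives the second.
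\end{proof}

Part~\ref{i} of Theorem~\ref{thm:main} is a consequence of the next proposition.

\begin{prop}\label{prop:holder}
If $X$ admits a local quadratic isoperimetric inequality, then $u$ has a representative which is H\"older continuous on $M$ and has property (N).
\end{prop}

\begin{proof}
We claim that $A(B)\leq CL(B)^2$ for all good discs. As $A$ is bounded, we may assume that $L:=L(B)$ is small. Isotropy on $K$, \eqref{eq:john} and Lemma~\ref{lem:two} give
$$\int_{B\cap K}\lambda^2\leq2\Area(u|_B)\leq CL^2.$$
If a component $\eta$ of $\partial B\cap Z$ is an arc, then $h$ vanishes at its ends, so $h\leq CL$ on $\eta$. If $\eta=\partial B$, then $\int_\eta ds$ is a multiple of some $\ell_j$ of absolute value at most $L$, hence zero. In that case we may subtract $\min_\eta h$ from $h$ without changing $\int_\eta h\,ds$. Since $\sum_\eta\int_\eta|ds|\leq L$, in both cases $\sum_\eta|\int_\eta h\,ds|\leq CL^2$. The claim follows from Lemma~\ref{lem:two}.

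For concentric discs we obtain $A(B_r)^{1/2}\leq CL(B_{r'})$ for almost every $r'\in(r,2r)$. Integration over $r'$ yields
$$\Big(\frac1{|B_r|}\int_{B_r}\lambda^2\Big)^{1/2}\leq\frac{C}{|B_{2r}|}\int_{B_{2r}}\lambda.$$
By Gehring's lemma~\cite[Chapter~V]{Gia83}, such a reverse H\"older inequality implies $\lambda\in L^q_{\rm loc}$ for some $q>2$. So~\ref{S4} applies on $U$. On $Z$ the map $u=\gamma\circ s$ is locally Lipschitz, and the open sets $U$ and $Z$ cover the compact surface $M$.
\end{proof}

\section{Lipschitz regularity}\label{sec:lip}

\subsection{Upper curvature bounds}\label{sec:cat}
We refer to~\cite{BH99} for $\Cat(\kappa)$ spaces. We always take $\kappa>0$ and set $D_\kappa:=\pi/\sqrt\kappa$. A space is \emph{locally of curvature bounded above} if each point has a neighbourhood which is $\Cat(\kappa)$ for some $\kappa$. In a $\Cat(\kappa)$ space, a local geodesic of length less than $D_\kappa$ is a geodesic with convex image. Balls of radius less than $D_\kappa/2$ are convex, and in them geodesics depend Lipschitz continuously on their endpoints.

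We use two theorems of Reshetnyak. First, gluing two $\Cat(\kappa)$ spaces along isometric complete convex subsets gives a $\Cat(\kappa)$ space,~\cite[Theorem~II.11.1]{BH99}. Second, a closed curve of length $L<2D_\kappa$ in a $\Cat(\kappa)$ space is majorized by a convex region in the sphere of curvature $\kappa$,~\cite{Res68}. This means that there is a $1$-Lipschitz map on the region which takes its boundary to the curve, preserving arc length. By the spherical isoperimetric inequality, the curve therefore bounds a Lipschitz disc of area at most $\delta_\kappa(L)$, where
\begin{equation}\label{eq:delta}
4\pi\,\delta_\kappa(L)-\kappa\,\delta_\kappa(L)^2=L^2,\qquad0\leq\delta_\kappa(L)\leq2\pi/\kappa.
\end{equation}

The \emph{exterior angle} of a piecewise geodesic at a vertex is $\pi$ minus the angle between the two adjacent edges. A closed curve of \emph{finite total curvature} admits inscribed closed piecewise geodesics, with mesh tending to zero, whose sums of exterior angles are bounded; see~\cite[Section~4.2]{CF20}. This is the only property of such curves that we need.

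Let $Y$ be a $\Cat(\kappa)$ space and $P\colon[s_1,b]\to Y$ a unit speed piecewise geodesic of length less than $D_\kappa$, with vertices at $s_1<\dots<s_{m+1}=b$. Let $\vartheta_0<\dots<\vartheta_m$ be such that $\vartheta_i-\vartheta_{i-1}$ is at least the exterior angle at $s_i$ for $2\leq i\leq m$. In the $(\vartheta,s)$-plane let $T$ be the union of the rectangles
$$T_i:=[\vartheta_{i-1},\vartheta_i]\times[s_i,b]\quad\text{with metric}\quad ds^2+(s-s_i)^2d\vartheta^2,\qquad1\leq i\leq m.$$
The \emph{staircase} of $T$ is the union of the segments $[\vartheta_{i-1},\vartheta_i]\times\{s_i\}$ and $\{\vartheta_i\}\times[s_i,s_{i+1}]$.

\begin{lem}\label{lem:sectors}
Attach $T$ to $Y$ by identifying each point $(\vartheta,s)$ of the staircase with $P(s)$. The resulting space is $\Cat(\kappa)$ and contains $Y$ isometrically.
\end{lem}

\begin{proof}
Each $T_i$ is a flat sector of angle $\vartheta_i-\vartheta_{i-1}$, written in polar coordinates. We attach $T_m,\dots,T_1$ in this order. The leg $\vartheta=\vartheta_i$ of $T_i$ is glued to the path $\xi_i$ which follows $P$ from $s_i$ to $s_{i+1}$ and then, if $i<m$, the free leg $\vartheta=\vartheta_i$ of $T_{i+1}$. By the gluing theorem it suffices to check that $\xi_i$ is a local geodesic in the space built so far.

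This is clear for $i=m$. For $i<m$ let $\alpha$ be the exterior angle at $s_{i+1}$. The edge from $P(s_{i+1})$ to $P(s_i)$ makes the angle $\pi-\alpha$ with $\xi_{i+1}$, and along $\xi_{i+1}$ we have attached a sector of angle at least $\alpha$. Every path from the edge to the free leg of this sector crosses $\xi_{i+1}$. By angle comparison, the edge and the free leg therefore make the angle $\pi$, as required.
\end{proof}

\subsection{The funnel as a collar}\label{sec:funnel}
Assume the hypotheses of Theorem~\ref{thm:main}.\ref{ii}. We describe the funnel of $\Gamma_j$ in coordinates given by tangent rays, in which it is a uniform limit of the spaces $T$ above.

Choose inscribed polygons for $\Gamma_j$ as in Section~\ref{sec:cat}. Their lengths tend to $\ell_j$, so they have periodic unit speed parametrizations $P_n\colon\R\to X$ which converge locally uniformly to the lift of $\gamma|_{S_j}$. For fixed $n$ let $s_i$, $i\in\mathbb Z$, be the vertices of $P_n$, with $s_0$ closest to $0$, and let $\alpha_i$ be the exterior angles. Define
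$$\vartheta_0:=0,\qquad\vartheta_i-\vartheta_{i-1}:=\alpha_i+(s_i-s_{i-1}),\qquad\sigma_n:=s_i\ \text{ on }(\vartheta_{i-1},\vartheta_i].$$
The functions $\sigma_n$ are nondecreasing, and they are $1$-Lipschitz up to an additive error bounded by the mesh. One period of $P_n$ corresponds to a $\vartheta$-interval of bounded length. Hence a subsequence converges locally uniformly to a nondecreasing $1$-Lipschitz function $\sigma$ with $\sigma(\vartheta+\Theta)=\sigma(\vartheta)+\ell_j$ for some $\Theta>0$.

Set $\rho:=s-\sigma(\vartheta)$. The \emph{funnel} is the quotient of $\{(\vartheta,s):0<\rho<1\}$ by the translation $(\Theta,\ell_j)$, with the metric
$$ds^2+\rho^2d\vartheta^2.$$
It is a flat surface, because the $C^1$-map $se^{i\vartheta}-i\int_0^\vartheta\sigma(y)e^{iy}dy$ has differential $e^{i\vartheta}(ds+i\rho\,d\vartheta)$ and so provides isometric charts. Consider on it the positive $C^1$-function
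\begin{equation}\label{eq:h}
h(\vartheta,s):=\int_\vartheta^\infty\big(s-\sigma(y)\big)_+\,dy.
\end{equation}
The integrand is supported in an interval of bounded length. Thus $h\leq C\rho$ and $0\leq\partial_sh\leq C$, while $\partial_\vartheta h=-\rho$. It follows that $|\nabla s|=1$, that $|\nabla h|\leq C$, and that $|dh\wedge ds|$ is the area element.

The funnel is an annulus of finite area whose noncontractible loops have length at least $\ell_j$. Its modulus is therefore finite, and we identify it conformally with a cylinder $S_j\times(0,m_j)$. We do so in such a way that the end $\rho=0$ corresponds to $t=m_j$ and that $s$ is homotopic to $x$. Let $\lambda$ be the conformal factor of the funnel metric. Finally, multiply the real valued function $s-x$ by a cutoff function which vanishes near $t=0$ and equals $1$ for $t\geq m_j/2$. This does not change $s$ on $Z^+$. Doing this for each $j$, we obtain a regular collar.

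\subsection{Proof of Theorem~\ref{thm:main}.\ref{ii}}
Let $(u,g,\varphi)$ be given by Theorem~\ref{thm:collar} for this collar. We keep the notation of Section~\ref{sec:proofi}. By Proposition~\ref{prop:holder} we may assume that $u$ is continuous.

\begin{prop}\label{prop:sharp}
For every $z_0\in K$ there are $\kappa>0$ and a neighbourhood $O$ of $z_0$ such that every good disc $B$ with closure in $O$ satisfies
$$4\pi A(B)-\kappa A(B)^2\leq L(B)^2.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{ii}]
Since $u$ is locally Lipschitz on $Z$, it suffices to consider $z_0\in K$. Shrink $O$ so that $\kappa\int_O\lambda^2\leq1$. For $z$ near $z_0$ and $r$ below a fixed small radius, the function $A(r):=A(B(z,r))$ is absolutely continuous. The proposition and the Cauchy-Schwarz inequality give
$$A(r)\big(4\pi-\kappa A(r)\big)\leq2\pi rA'(r)$$
for almost every $r$. Hence $r^{-2}A(r)/(4\pi-\kappa A(r))$ is nondecreasing, and $A(r)\leq Cr^2$ uniformly in $z$. By Lebesgue's differentiation theorem $\lambda$ is essentially bounded near $z_0$, and~\ref{S4} applies.
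\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose $\kappa$ and $0<r<\min_j\ell_j$ such that $5r<D_\kappa/2$ and $Y:=\bar B(u(z_0),5r)$ is $\Cat(\kappa)$. Choose $O\subset U$ so small that $u(O)\subset B(u(z_0),r)$, that $\rho<r$ on $O\cap Z$, and that $4\pi\int_O\lambda^2\leq r^2$. We may then assume that $L:=L(B)\leq r$.

Sobolev maps into $\Cat(\kappa)$ spaces have approximate metric derivatives which are induced by possibly degenerate inner products,~\cite[Section~11]{LW17}. So isotropy gives $\lambda^2=\jac(\apmd u)$ almost everywhere on $B\cap K$. Set $c:=u|_{\partial B}$. By Lemma~\ref{lem:two} and~\eqref{eq:delta}, it suffices to prove
\begin{equation}\label{eq:goal}
\Fill(c)+\sum_{\eta\in\mathcal E}\Big|\int_\eta h\,ds\Big|\leq\delta_\kappa(L)
\end{equation}
for every finite family $\mathcal E$ of components of $\partial B\cap Z$.

Lift $\eta\in\mathcal E$ to the $(\vartheta,s)$-plane. If $\eta=\partial B$, the lift is closed because $L<\ell_j$. Let $s_*$ be a value of $s$ on $\eta$. Along $\eta$ we have $|s-s_*|\leq r$ and $s_*-2r\leq\sigma(\vartheta)\leq s_*+r$, so the lift is bounded. Replacing $\sigma_n$ by $\sigma_n+\varepsilon_n$ and $P_n$ by $P_n(\,\cdot-\varepsilon_n)$ for suitable $\varepsilon_n\to0$, we may assume that $\sigma_n\geq\sigma$ along $\eta$. For large $n$, the part of $P_n$ from the first vertex after $s_*-3r$ to $b:=s_*+2r$ lies in $Y$. Let $T^\eta$ be the corresponding union of sectors, with the angles $\vartheta_i$ of Section~\ref{sec:funnel}. Attaching a separate $T^\eta$ to $Y$ for each $\eta\in\mathcal E$, we obtain by Lemma~\ref{lem:sectors} a $\Cat(\kappa)$ space $Y_n$.

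We now change $c$ into a closed curve $c_n$ in $Y_n$. Along $\eta\in\mathcal E$ we have $c=\gamma(s)$. Replace this by the point $(\vartheta,s)\in T^\eta$ where $s>\sigma_n(\vartheta)$, and by $P_n(s)$ elsewhere. The new path is continuous. Its speed is at most $\lambda$, since
$$ds^2+\big(s-\sigma_n(\vartheta)\big)_+^2\,d\vartheta^2\leq ds^2+\rho^2d\vartheta^2.$$
At an end of $\eta$ we have $\rho\to0$ and $s$ converges, so the path tends to $P_n(s)$. We join this point to $\gamma(s)$ by a geodesic in $Y$. The resulting curve $c_n$ has length at most $L+o(1)$ as $n\to\infty$. Hence it bounds a Lipschitz disc $f_n$ in $Y_n$ with
\begin{equation}\label{eq:fn}
\Area(f_n)\leq\delta_\kappa(L)+o(1).
\end{equation}

Define $h_n$ by~\eqref{eq:h} with $\sigma_n$ in place of $\sigma$. Then $h_n\to h$ uniformly along $\eta$, and $h_n=0$ where $s\leq\sigma_n(\vartheta)$. On $T^\eta$ the function $h_n$ is Lipschitz and vanishes exactly on the staircase, and $|dh_n\wedge ds|$ is the area element. Extend $h_n$ by zero to $Y_n$, and apply~\eqref{eq:stokes} to $h_n\circ f_n$ and $s\circ f_n$. This gives
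\begin{equation}\label{eq:inT}
\Area\big(f_n|_{f_n^{-1}(T^\eta\setminus Y)}\big)\geq\Big|\int_\eta h_n\,ds\Big|=\Big|\int_\eta h\,ds\Big|+o(1).
\end{equation}

Let $R\colon Y_n\to Y$ be the $1$-Lipschitz retraction given on each $T^\eta$ by $(\vartheta,s)\mapsto P_n(s)$. The curves $R\circ c_n$ and $c$ have bounded length, and in suitable Lipschitz parametrizations their uniform distance tends to zero. So the geodesic homotopy between them in $Y$ has area $o(1)$. Since $R$ maps each $T^\eta$ into a rectifiable curve, we obtain
\begin{equation}\label{eq:inY}
\Area\big(f_n|_{f_n^{-1}(Y)}\big)=\Area(R\circ f_n)\geq\Fill(c)-o(1).
\end{equation}
Adding~\eqref{eq:inY} and the inequalities~\eqref{eq:inT}, and comparing with~\eqref{eq:fn}, proves~\eqref{eq:goal}.
\end{proof}

\begin{rmrk}
As $s$ is locally Lipschitz up to $\partial Z$, the map $u$ is in fact Lipschitz on all of $M$.
\end{rmrk}

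\section{General case}\label{sec:general}
In this section we assume only that $X$ is proper and that the Douglas condition holds. We fix a collar $Z$, possibly empty, and denote by $E_Z$ the energy of $\gamma\circ s$ on $Z$.

\subsection{Minimizing sequences}
The first lemma provides collared fillings of almost minimal area, and the second controls their energy.

\begin{lem}\label{lem:start}
For every $\varepsilon>0$ there is a collared filling of area at most $a_p+\varepsilon$ with values in the $\varepsilon$-neighbourhood of $X$ in $V$.
\end{lem}

\begin{proof}
Choose $u\in\Lambda(M,\Gamma,X)$ with $\Area(u)<a_p+\varepsilon$. If $Z=\emptyset$ we are done. Otherwise we modify $u$ near each boundary circle. Use coordinates $S_j\times[0,1)$ near it in which the trace is $f=\gamma\circ\tau$ with $\tau$ nondecreasing, and lift $\tau$ to $\R$. For small $\delta>0$ set
$$\Delta(x):=\tau(x+\delta)-\tau(x),\qquad\tau_\delta(x):=\frac1\delta\int_x^{x+\delta}\tau,\qquad b:=\gamma\circ\tau_\delta.$$
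Let $\omega$ be the sum of $\ell_j\max\Delta$ and the energy of $u$ on $S_j\times(0,\delta)$. Then $\omega\to0$ as $\delta\to0$. We have $0\leq\tau_\delta-\tau\leq\Delta$, $\tau_\delta'=\Delta/\delta$ and $\int_{S_j}\Delta=\delta\ell_j$. Hence
$$\int_{S_j}\|b-f\|^2\leq\delta\omega,\qquad\int_{S_j}|b'|^2\leq\frac\omega\delta,$$
where $|b'|$ denotes the speed. By Fubini's theorem and the Cauchy-Schwarz inequality, there is $t\in(0,\delta)$ such that the trace $c:=u(\cdot,t)$ is a $W^{1,2}$-curve satisfying the same two estimates.

The linear homotopy from $c$ to $b$ in $V$, parametrized on $S_j\times[0,\delta]$, has energy, and hence area, at most
$$\frac1\delta\int\|b-c\|^2+\delta\int\big(|b'|^2+|c'|^2\big)\leq6\omega.$$
The function $\|b-c\|^2$ has integral at most $4\delta\omega$ and total variation at most $2\int\|b-c\|(|b'|+|c'|)\leq8\omega$. So it tends to zero uniformly, and for small $\delta$ the homotopy stays $\varepsilon$-close to $X$.

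Now remove $S_j\times[0,t)$ from $M$ and attach three cylinders in succession, using~\ref{S1}. The first carries the linear homotopy. The second carries the homotopy~\eqref{eq:slide} from $b$ to $\gamma$. The third is the double of $Z_j$ along $t=m_j$, and carries $\gamma\circ s$ on both halves. The last two have zero area. The new surface is diffeomorphic to $M$, and it remains to choose on it a metric which is the product metric on the outer copy of each $Z_j$.
\end{proof}

We use the measurable Riemann mapping theorem in the following form, see~\cite[Chapters~3 and~5]{AIM09}. Every measurable field of ellipses of bounded eccentricity on $(M,g)$ which is round near $\partial M$ is, up to scaling, the image of the circles of a smooth metric $g'$ under a quasiconformal homeomorphism $\psi\colon(M,g')\to(M,g)$. The inverse of $\psi$ is conformal on every open set on which the ellipses are round. Composition with $\psi$ preserves $W^{1,2}$, and the chain rule and the change of variables formula hold.

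\begin{lem}\label{lem:qc}
Let $(u,g,\varphi)$ be a collared filling and $\varepsilon>0$. Then there is a collared filling $(u\circ\psi,g',\psi^{-1}\circ\varphi)$ of the same area such that
$$E_+^2(u\circ\psi,g')\leq E_Z+\int_{M\setminus\varphi(Z)}\I_*(\apmd u)+\varepsilon.$$
\end{lem}

\begin{proof}
Fix a measurable orthonormal frame on $M$ and a dense sequence $T_1=\mathrm{id},T_2,\dots$ in $\mathrm{SL}_2(\R)$. If $z\notin\varphi(Z)$ and $\dist(z,\partial M)\geq1/n$, let $T(z)$ be the first of $T_1,\dots,T_n$ which minimizes $\I_+^2(\apmd u_z\circ T_i)$. Otherwise let $T(z):=\mathrm{id}$. By dominated convergence, $\int_M\I_+^2(\apmd u\circ T)$ is bounded by the right hand side above when $n$ is large. Let $g'$ and $\psi$ belong to the field of ellipses obtained by applying $T(z)$ to the unit circle. By change of variables, this integral equals $E_+^2(u\circ\psi,g')$, and $\Area(u\circ\psi)=\Area(u)$. Since $\psi^{-1}$ is conformal on $\varphi(Z)$ and near $\partial M$, the new triple is a collared filling.
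\end{proof}

\subsection{Limits of collared fillings}
Let $g_n$ be Riemannian metrics on $M$, and let $F_n\subset\partial M$ consist of three points on each boundary circle. The double of $M\setminus F_n$ has negative Euler characteristic, also when $M$ is a disc or an annulus. Hence $g_n$ is conformal to a complete hyperbolic metric $\hat g_n$ on $M\setminus F_n$ with geodesic boundary. The Deligne-Mumford compactness theorem for bordered surfaces reads as follows in this situation; see~\cite[Chapter~1]{Abb14}, and also~\cite{Sep91,Liu20}.

\begin{thm}\label{thm:DM}
After passing to a subsequence and pulling back by diffeomorphisms of $M$, the set $F_n=F$ is independent of $n$ and the following holds. There is a finite disjoint union $\mathcal C\subset M\setminus F$ of interior simple closed curves and of simple arcs meeting $\partial M$ exactly in their endpoints, such that $\hat g_n$ converges smoothly on compact subsets of
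$$M_0:=M\setminus(F\cup\mathcal C)$$
to a complete hyperbolic metric $\hat g$. Moreover, $(M_0,\hat g)$ is conformally the complement of a finite set in a compact, possibly disconnected, Riemann surface $N$ with boundary.
\end{thm}

The points of $N\setminus M_0$ are the ends of $M_0$. Each point of $F$ gives one point of $\partial N$, each arc of $\mathcal C$ gives two, and each closed curve gives two interior points. No boundary circle shrinks to a point, because each one carries marked points.

\begin{prop}\label{prop:limit}
Let $(u_n,g_n,\varphi_n)$ be collared fillings of bounded energy such that $\dist(u_n,X)\to0$ uniformly and $\limsup\Area(u_n)\leq a_p$. Then there is a collared filling $(u,g,\varphi)$ with values in $X$ such that
$$\Area(u)=a_p\qquad\text{and}\qquad E_+^2(u,g)\leq\limsup_{n\to\infty}E_+^2(u_n,g_n).$$
\end{prop}

\begin{proof}
We pass to subsequences without further mention. Write the trace of $u_n$ as $\gamma\circ\tau_n$ with $\tau_n$ monotone, where $\tau_n(\varphi_n(x,0))=x$ if $Z\neq\emptyset$.

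There are a topological embedding $\iota$ of $S$ into a Banach space and Sobolev maps $w_n$ on $(M,g_n)$ of bounded energy with trace $\iota\circ\tau_n$. Indeed, if $Z=\emptyset$, take $\iota=\gamma$ and $w_n=u_n$. Otherwise define $w_n\colon M\to\C^k$ by
$$w_n(\varphi_n(x,t)):=(m_j-t)\,e^{2\pi ix/\ell_j}\,e_j\qquad\text{for }(x,t)\in Z_j,$$
and by zero outside $\varphi_n(Z)$. This map is Sobolev, as one sees by replacing $m_j-t$ with $(m_j-t-\varepsilon)_+$. By conformal invariance its energy does not depend on $n$.

On each boundary circle choose three points which $\tau_n$ maps to $0$, $\ell_j/3$ and $2\ell_j/3$. Apply Theorem~\ref{thm:DM} to these points and pull back all maps accordingly. We may assume that all $\tau_n$ match the components of $\partial M$ and $S$ in the same way and with the same orientations. Orient $S$ so that they are nondecreasing.

\smallskip\noindent\emph{Step 1: The boundary values.}
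Fix $0<\varepsilon<\min_j\ell_j/6$ and a conformal half-disc chart centered at a point of $\partial N$. Apply~\ref{S3} to $w_n$, using that $\hat g_n\to\hat g$ and that $\iota^{-1}$ is uniformly continuous. For small $\delta$ and all large $n$, we find a semicircle of radius in $(\delta,\sqrt\delta)$ at whose endpoints the values of $\tau_n$ lie in the same $S_j$ and are $\varepsilon$-close.

A point $z\in\partial M\setminus\mathcal C$ corresponds to a point of $\partial N$. The semicircle around it cuts off an arc $I\ni z$ of $\partial M$ which contains at most one point of $F$. The variation of $\tau_n$ on $I$ is thus at most $2\ell_j/3$, and it is $\varepsilon$-close to a multiple of $\ell_j$. So it is at most $\varepsilon$.

Now let $z,z'$ be the endpoints of an arc of $\mathcal C$. The semicircles on its two sides, together with arcs $I\ni z$ and $I'\ni z'$ of $\partial M\setminus F$, bound a rectangle in $M$. Both arcs are mapped to the same $S_j$, and the boundary of the rectangle traverses both in the direction of $\partial M$. So the sum of the variations of $\tau_n$ on $I$ and $I'$ is $2\varepsilon$-close to a multiple of $\ell_j$. It is at most $2\ell_j/3$, and hence at most $2\varepsilon$.

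The arcs $I$ and $I'$ contain neighbourhoods of $z$ and $z'$ which do not depend on $n$. Thus $(\tau_n)$ is equicontinuous. It converges uniformly to a monotone map $\tau$, which has equal values at the two endpoints of each arc of $\mathcal C$. Consequently $\tau$ induces a continuous, locally nondecreasing map $\partial N\to S$, whose total variation over $S_j$ is $\ell_j$. For each $j$, exactly one circle of $\partial N$ is therefore mapped to $S_j$ with degree one. We call these $k$ circles \emph{essential}. On all other circles $\tau$ is constant.

\smallskip\noindent\emph{Step 2: The maps.}
Discard the closed components of $N$. Let $\Omega\subset N$ be the complement of small discs and half-discs around the points of $N\setminus M_0$. Each component of $\Omega$ contains an arc of $\partial M$, on which $u_n$ takes values in $\Gamma$. Let $(y_i)$ be dense in $X$. By the Poincar\'e inequality, for each $i$ the functions $\|u_n-y_i\|$ are bounded in $W^{1,2}(\Omega)$. By Rellich's theorem and a diagonal argument, they converge in $L^2(\Omega)$ and almost everywhere, for all $i$ and $\Omega$.

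For almost every $z$ the sequence $u_n(z)$ is then bounded and approaches the proper space $X$. So it is precompact with accumulation points in $X$, and the distances to the $y_i$ allow only one such point. Hence $u_n$ converges almost everywhere to a map $u\colon N\to X$. As $\|u_n-y_1\|$ converges in $L^2(\Omega)$, so does $u_n$. Applying~\ref{S2} and exhausting $N$, we find that $u$ has trace $\gamma\circ\tau$, area at most $a_p$, and energy at most $\limsup E_+^2(u_n,g_n)$. Points are removable for functions of finite energy, so $u\in W^{1,2}(N,X)$.

\smallskip\noindent\emph{Step 3: The collars.}
Suppose that $Z\neq\emptyset$, and let $Z_j'$ be $Z_j$ without its three marked boundary points. By reflection and the Schwarz-Pick lemma, the maps $\varphi_n\colon Z_j'\to(M\setminus F,\hat g_n)$ are $1$-Lipschitz for the hyperbolic metric of the double of $Z_j'$. Choose $x_0\in S_j$ outside the finite set $\tau(\partial M\setminus M_0)$. Since $\tau_n(\varphi_n(x_0,0))=x_0$, the points $\varphi_n(x_0,0)$ accumulate only in $M_0$. As $\hat g$ is complete, every compact subset of $Z_j'$ is mapped into a fixed compact subset of $M_0$ for large $n$.

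Hence $\varphi_n$ converges locally uniformly to a map $\varphi\colon\bigcup_jZ_j'\to M_0$. The conformal structures converge smoothly, so $\varphi$ is holomorphic or antiholomorphic on each $Z_j'$. It is not constant there, because $\tau(\varphi(x,0))=x$. By stability of the local degree, as in Hurwitz's theorem, the reflected map $\varphi$ is injective and $\varphi_n^{-1}\to\varphi^{-1}$ locally uniformly on its image. It follows that $u\circ\varphi=\gamma\circ s$. Isolated singularities of an injective conformal map into a compact Riemann surface are removable. So $\varphi$ extends to a conformal embedding $Z\to N$, which maps $\partial Z$ onto the essential circles.

\smallskip\noindent\emph{Step 4: The topological type.}
Discard the components of $N$ which contain no essential circle. Cap off the remaining inessential circles by discs, extend $u$ to these as a constant, and extend the conformal structure arbitrarily. This increases neither area nor energy. We obtain a surface $M^*$ with $k$ boundary circles and no closed component, and a map $u\in\Lambda(M^*,\Gamma,X)$ with $\Area(u)\leq a_p$. The total genus of $M^*$ is at most that of the subsurface $\Omega\subset M$, and hence at most $p$. By the Douglas condition, $M^*$ is connected of genus $p$. So it is diffeomorphic to $M$, and $\Area(u)=a_p$.
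\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:collar}]
Take collared fillings as in Lemma~\ref{lem:start} with $\varepsilon=1/n$. By Lemma~\ref{lem:qc} and~\eqref{eq:john}, we may assume that their energies are at most $E_Z+2(a_p+1)+1$. Proposition~\ref{prop:limit} shows that the family of collared fillings with values in $X$ and area $a_p$ is nonempty. Applied once more, it shows that this family contains an element $(u,g,\varphi)$ of least energy. The reparametrizations of Lemma~\ref{lem:qc} stay in the family, so
$$\int_{M\setminus\varphi(Z)}\I_+^2(\apmd u)=E_+^2(u,g)-E_Z\leq\int_{M\setminus\varphi(Z)}\I_*(\apmd u).$$
Since $\I_*\leq\I_+^2$, the integrands agree almost everywhere. By~\eqref{eq:john}, $u$ is infinitesimally isotropic on $M\setminus\varphi(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every collar we have $\varphi(Z)\subset u^{-1}(\Gamma)$. Hence every pair $(u,g)$ given by Theorem~\ref{thm:collar} satisfies the first assertion. The straight collar gives~\ref{i} by Proposition~\ref{prop:holder}, the funnel gives~\ref{ii} by Section~\ref{sec:lip}, and the empty collar gives~\ref{iii}.
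\end{proof}

\end{document}
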